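\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bV}{\bm V}
\newcommand{\bs}{\bm s}
\newcommand{\bS}{\bm S}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bP}{\bm P}
\newcommand{\bx}{\bm x}
\newcommand{\bO}{\bm\Omega}
\newcommand{\nb}{\bm\nabla}
\newcommand{\sg}{\bm\sigma}
\newcommand{\hs}{\widehat{\bm s}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lie}{{\rm Lie}_Y\,}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\centerline{\bf THE PAULI EQUATION AS THE HYDRODYNAMICS}
\centerline{\bf OF A CLASSICAL GYROSCOPIC FLUID}

\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract \ --} \ Salesi, Recami, Hern\'andez and Kretly traced the
quantum potential to the kinetic energy of the spin motion (Zitterbewegung),
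for a uniform spin orthogonal to the density gradient. We remove both
restrictions and pass from the energy to the equations of motion. For any spin
field, in any electromagnetic field, the full Pauli velocity obeys Newton's
law with the Lorentz force and a workless stress. This stress is bilinear in
the spin density and in the first derivatives of four velocities, one of them
a pseudoscalar. The resulting closed system contains neither a quantum
potential nor Planck's constant. Conversely, each of its finite-energy
solutions that is regular up to isolated vacuum points, and satisfies three
local conditions at one instant, comes from a solution of the Pauli equation
with $\hbar=2|\bs|$. No quantization of circulation has to be postulated. For
generic initial states such a solution exists at all times and is unique. For
all states of finite energy and spread, the fluid equations hold across the
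nodes in the weak sense.

\vspace*{0.6cm}

\noindent PACS nos.: 03.65.-w ; \ 03.65.Ta ; \ 47.10.-g ; \ 14.60.Cd .

\vspace*{0.6cm}

\sect{1. \ Pauli fluid: The lagrangian and the internal velocities}

A non-relativistic particle of spin $\frac12$, mass $m$ and charge $e$ is
described by the lagrangian ($c=1$)
\begin{equation}
{\cal L}=\frac{i\hbar}{2}\left(\psi^\dagger\partial_t\psi-(\partial_t\psi^\dagger)\psi\right)
-\frac{|D\psi|^2}{2m}-U\psi^\dagger\psi ,\qquad
D\equiv\sg\cdot\bm\pi ,
\end{equation}
where $\bm\pi\equiv-i\hbar\nb-e\bA$ and $U$ is the external potential energy.
Its variation yields the Pauli equation
\begin{equation}\label{pauli}
i\hbar\,\partial_t\psi=H\psi ,\qquad H\equiv\frac{D^2}{2m}+U .
\end{equation}
We write $\bB=\nb\wedge\bA$, $\bm F=-\nb U-e\,\partial_t\bA$ and
$\hs=\hbar\sg/2$, and we sum over repeated indices. Wherever $\psi\ne0$, the
density, the spin vector and the drift velocity are defined by
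\begin{equation}\label{fields}
\rho=\psi^\dagger\psi ,\qquad
\bS\equiv\rho\bs=\psi^\dagger\hs\,\psi ,\qquad
m\rho\bw={\rm Re}\,\psi^\dagger\bm\pi\psi ,
\end{equation}
so that $|\bs|=\hbar/2$. The Pauli current $\rho\bv$ also contains the
internal, or zitterbewegung (zbw), velocity $\bV$. Next to it we introduce a
pseudoscalar $u$, which has the dimensions of a velocity too:
\begin{equation}\label{vel}
\bv=\bw+\bV ,\qquad
\bV=\frac{\nb\wedge\bS}{m\rho} ,\qquad
u=\frac{\nb\cdot\bS}{m\rho} .
\end{equation}
If $\bs$ is uniform, these definitions give
\begin{equation}\label{weiz}
\frac m2\left(\bV^2+u^2\right)=\frac{\hbar^2}{8m}\left(\frac{\nb\rho}{\rho}\right)^2 ,
\end{equation}
and the right-hand side is the term that generates Madelung's quantum
potential $Q=-\hbar^2\triangle\sqrt\rho/(2m\sqrt\rho)$.

Salesi, Recami, Hern\'andez and Kretly \cite{source} (see also \cite{RS})
obtained eq.\eqref{weiz} with $u=0$. They concluded that $Q$ is due to the
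kinetic energy of the zbw, and that $\hbar$ should be read as $2|\bs|$. The
same orthogonality condition is used by Esposito \cite{Esp} and by Sato
\cite{Sato}. However, $u$ cannot be dropped. For a normalized state an
integration by parts gives
$m\int\rho u\,(\bx-\langle\bx\rangle)\,\dd^3x=-\langle\hs\rangle$, and the
Schwarz inequality then gives
\begin{equation}
\frac m2\int\rho u^2\,\dd^3x\;\ge\;\frac{|\langle\hs\rangle|^2}{2m\,\ell^2} ,
\end{equation}
$\ell$ being the standard deviation of the coordinate along
$\langle\hs\rangle$. So no localized state with a net polarization has
$u\equiv0$. For a uniform spin and a spherical density, $u$ carries one third
of the mean value of \eqref{weiz}. The smallness of the Takabayasi angle
$\beta$, invoked in \cite{source}, implies only $|u|\ll c$, because
$u\simeq-c\sin\beta$ in ordinary units.

The question of the energy has since been settled by Tellgren \cite{Tel}, who
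expressed $|D\psi|^2$ through $\rho$, $\bv$ and $u$ for an arbitrary spinor
[eq.\eqref{koenig} below]. The equations of motion, on the other hand, are
still written as they were by Takabayasi and by Bohm, Schiller and Tiomno
\cite{Tak}. They refer to the drift $\bw$, and contain the force $-\nb Q$ and
a stress quadratic in the spin gradients. Sato and Yamada \cite{SY} have
recently recovered those equations from a model of a fluid with internal
rotation. To return from the fluid to the spinor, they assume that $\rho$
never vanishes and that the fluid equations have a unique smooth solution.
Such assumptions matter. In the scalar case Wallstrom \cite{Wal} pointed out
that, once nodes are present, the Madelung equations imply the Schroedinger
equation only if the circulation is quantized by hand, and that they may fail
to determine the evolution (see \cite{RP} for recent discussions).

Two other lines of work are close to what follows. In the hydrodynamics of the
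Dirac equation \cite{Dirac}, the canonical stress contains products of the
spin with the gradients of the four-velocity and of $\beta$; our intermediate
eq.\eqref{wdot} is the non-relativistic counterpart of that balance law. In
classical fluids, an internal rotation produces a workless ``odd'' viscosity
\cite{Avron,ML}. In {\it two} dimensions it is known that a shift of the
velocity exchanges this viscosity for terms of the Madelung type \cite{MAG}.

We shall follow the fluid along the full velocity $\bv$, in three dimensions,
and treat $u$ as a fourth velocity. In Sect.~2 this leads to an exact closed
system free of $Q$ and of $\hbar$ (result A). In Sect.~3 we deduce the Pauli
equation from that system, allowing for vacuum points and proving the
uniqueness (result B). In Sect.~4 we show that the solutions exist for all
times (results C and D). To our knowledge these four results are new.

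\sect{2. \ The ``quantum'' force as a gyroscopic stress due to spin and zbw}

In this section the potentials and $\psi$ are smooth, and we work in a region
where $\psi\neq0$. At each point the four spinors $i\psi$, $\sigma_1\psi$,
$\sigma_2\psi$, $\sigma_3\psi$ have squared norm $\rho$ and are orthogonal for
the real scalar product ${\rm Re}\,\psi_1^\dagger\psi_2$. They are therefore a
real basis of $\C^2$. From
$\sigma_k\sigma_j=\delta_{kj}+i\epsilon_{kjl}\sigma_l$ we get
\begin{equation}\label{comp}
{\rm Re}\,\psi^\dagger\sg D\psi=m\rho\bw+\nb\wedge\bS=m\rho\bv ,\qquad
{\rm Im}\,\psi^\dagger D\psi=-\nb\cdot\bS=-m\rho u .
\end{equation}
The expansion of $D\psi$ in this basis is thus
\begin{equation}\label{q}
D\psi=m\,q\,\psi ,\qquad q\equiv\sg\cdot\bv-iu .
\end{equation}
Since $q^\dagger q=\bv^2+u^2$, we recover in passing Tellgren's identity
(Theorem 1(b) of \cite{Tel}, stated there for $\bA=0$):
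\begin{equation}\label{koenig}
\frac{|D\psi|^2}{2m}=\rho K ,\qquad K\equiv\frac m2\left(\bv^2+u^2\right) .
\end{equation}

Let us now apply $D$ to eq.\eqref{q}. We need the two relations
\[
\sigma_k\,q=2v_k-q^\dagger\sigma_k ,\qquad
\sigma_k\,\partial_kq=\nb\cdot\bv+i\,\sg\cdot\bO ,
\]
where
\begin{equation}
\bO\equiv\nb\wedge\bv-\nb u .
\end{equation}
Inserting them in
$D(q\psi)=-i\hbar\sigma_k(\partial_kq)\psi+\sigma_kq\,\pi_k\psi$, and using
$q^\dagger D\psi=2K\psi$, we find for {\it every} spinor field
\[
\frac{D^2\psi}{2m}=\left(\bv\cdot\bm\pi-\frac{i\hbar}{2}\,\nb\cdot\bv-K+\bO\cdot\hs\right)\psi .
\]
Let a dot denote the derivative $Y\equiv\partial_t+\bv\cdot\nb$ along the full
velocity. The Pauli equation is then equivalent to
\[
i\hbar\left(\dot\psi+\tfrac12(\nb\cdot\bv)\,\psi\right)=(\bO\cdot\hs-L)\,\psi ,
\qquad L\equiv K+e\bA\cdot\bv-U .
\]
The matrix on the right is hermitian. Hence, on writing $\psi=\sqrt\rho\,\Phi$
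with $\Phi^\dagger\Phi=1$, the equation splits into the equivalent pair
\begin{equation}\label{transport}
\partial_t\rho+\nb\cdot(\rho\bv)=0 ,\qquad
i\hbar\,\dot\Phi=(\bO\cdot\hs-L)\,\Phi .
\end{equation}
Along a trajectory of $\bv$, therefore, the spinor rotates with angular
velocity $\bO$ and acquires the phase $\int L\,\dd t/\hbar$ of a newtonian
lagrangian. In particular the commutation rules of $\hs$ give
$\dot\bs=\bO\wedge\bs$.

To find the acceleration we use a general remark. Let a unit spinor satisfy
$i\hbar\dot\Phi=G\Phi$ with $G$ hermitian, and put
$\theta_\mu=-i\hbar\Phi^\dagger\partial_\mu\Phi$ for $\mu=t,1,2,3$. Since
$Y\partial_\mu=\partial_\mu Y-(\partial_\mu v_k)\partial_k$, we have
\begin{equation}\label{lemma}
\dot\theta_\mu+\theta_k\,\partial_\mu v_k
=\Phi^\dagger G\,\partial_\mu\Phi-\Phi^\dagger\partial_\mu(G\Phi)
=-\Phi^\dagger(\partial_\mu G)\Phi .
\end{equation}
In our case the space components of $\theta$ form the vector
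$\bP\equiv m\bw+e\bA$, so that
\begin{equation}\label{Pdot}
\dot P_i+P_k\,\partial_iv_k=\partial_iL-\bs\cdot\partial_i\bO .
\end{equation}
The vector potential is removed by the identity
$\dot A_i+A_k\partial_iv_k=\partial_tA_i+\partial_i(\bA\cdot\bv)-(\bv\wedge\bB)_i$.
With $\bm f\equiv\bm F+e\,\bv\wedge\bB$, eq.\eqref{Pdot} becomes
\[
m\dot w_i=f_i+m\bV\cdot\partial_i\bv+mu\,\partial_iu
-\bs\cdot(\nb\wedge\partial_i\bv)+\bs\cdot\nb\partial_iu .
\]
After multiplication by $\rho$, the definitions \eqref{vel} turn the last four
terms into a divergence:
\begin{equation}\label{wdot}
m\rho\,\dot w_i=\rho f_i+\partial_k\left[\epsilon_{kab}S_a\partial_iv_b+S_k\partial_iu\right] .
\end{equation}

It remains to differentiate the internal velocities. By continuity, any field
$g$ obeys $\rho\dot g=\partial_t(\rho g)+\partial_k(\rho v_kg)$. The precession
law therefore reads $\partial_t\bS+\partial_k(v_k\bS)=\bO\wedge\bS$, and its
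curl and its divergence are
\begin{align}
m\rho\,\dot V_i&=\partial_k\left[\epsilon_{iab}S_a\partial_bv_k+\Omega_iS_k-\Omega_kS_i\right] ,
\label{Vdot}\\
\rho\,Y\!\left(\frac{\nb\cdot\bS}{\rho}\right)
&=\partial_k\left[(\bO\wedge\bS)_k-\bS\cdot\nb v_k\right]
=\partial_k\left[(\bS\wedge\nb u)_k-\bS\cdot\partial_k\bv\right] .
\label{udot}
\end{align}
We add eqs.\eqref{wdot} and \eqref{Vdot}. With $\bm\omega=\nb\wedge\bv$, the
relation $\partial_iv_b-\partial_bv_i=\epsilon_{ibc}\omega_c$ gives
\begin{align*}
\epsilon_{kab}S_a\partial_iv_b&=\epsilon_{kab}S_a\partial_bv_i+S_i\omega_k-\delta_{ik}\,\bS\cdot\bm\omega ,\\
\epsilon_{iab}S_a\partial_bv_k&=\epsilon_{iab}S_a\partial_kv_b-S_k\omega_i+\delta_{ik}\,\bS\cdot\bm\omega .
\end{align*}
All the explicit terms in $\bm\omega$ cancel against those contained in
$\Omega_iS_k-\Omega_kS_i$, and of the terms in $u$ only $S_i\partial_ku$ is
left. We have proved:

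\medskip
\noindent{\bf (A)} \ {\it For every smooth solution of the Pauli equation, the
fields $\rho,\bs,\bv,u$ satisfy, away from the nodes, the closed system}
\begin{subequations}\label{fluid}
\begin{align}
\dot\rho&=-\rho\,\nb\cdot\bv ,\label{fa}\\
\dot\bs&=(\nb\wedge\bv-\nb u)\wedge\bs ,\label{fb}\\
m\rho\,\dot\bv&=\rho\,(\bm F+e\,\bv\wedge\bB)+\partial_k\bm T_k ,\label{fc}\\
m\rho\,\dot u&=\partial_kR_k ,\label{fd}
\end{align}
\end{subequations}
{\it where $\bS=\rho\bs$ and}
\begin{equation}\label{stress}
\bm T_k=(\bS\wedge\nb)_k\,\bv+\bS\wedge\partial_k\bv+\bS\,\partial_ku ,\qquad
R_k=(\bS\wedge\nb)_k\,u-\bS\cdot\partial_k\bv .
\end{equation}

These equations have the form of the Navier--Stokes equations, with the spin
density in the place of the viscosity. The only constants in them are $m$ and
$e$. The stress is gyroscopic, in the sense that it does no work:
\[
\bm T_k\cdot\partial_k\bv+R_k\,\partial_ku=0 ,
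\]
because three of the five terms vanish by antisymmetry and the other two
cancel. For $\bs=0$ what remains is a newtonian charged dust. For a plane flow
with $\bs$ normal to the plane one has $u=0$, and $\bm T_k$ reduces to the odd
viscous stress of \cite{Avron,MAG}.

The ground state of the oscillator $U=m\omega_0^2\bx^2/2$, with the spin along
$\bm e_z$, provides a simple check. Here $\bv=\omega_0\,\bm e_z\wedge\bx$ and
$u=-\omega_0z$, so the fluid turns rigidly at the classical frequency. The only
component of the stress is $T_{zz}=-\hbar\omega_0\rho/2$, and it balances the
axial force $-m\omega_0^2z\rho$. Moreover $L=0$ and $\bO=3\omega_0\bm e_z$.
Eq.\eqref{transport} then gives the zero-point energy as
$\bO\cdot\bs=\frac32\hbar\omega_0$.

The fourth velocity is needed in the dynamics as well as in the energy. Take a
free state which at $t=0$ is real, depends on $z$ alone and has its spin along
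$\bm e_z$. At that instant $\bv\equiv0$, while $m\dot\bv=-\nb Q$ is in general
not zero. Hence no stress linear in the derivatives of $\bv$ alone can
reproduce the Pauli equation. In this example the whole quantum force comes
from the term $\bS\,\partial_ku$.

\sect{3. \ The Pauli equation as a consequence of the fluid equations}

We now set the wave-function aside, and regard eqs.\eqref{fluid} as a classical
system for the independent unknowns $\rho,\bs,\bv,u$. The symbols
$\bV=\nb\wedge\bS/(m\rho)$, $\bw=\bv-\bV$, $\bP$, $\bO$ and $L$ are mere
abbreviations.

From here on, $U$ and $\bA$ are smooth in all of space-time. We assume that the
space derivatives of $\bA$ of order $\ge1$, and those of $U$ of order $\ge2$,
are bounded on bounded time intervals, together with all their time
derivatives. Uniform fields and oscillators are included. We shall use the
standard theory of the linear equation \eqref{pauli} in the norms
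$\|\psi\|_n=\sum_{|\mu|+|\nu|\le n}\|x^\mu\partial^\nu\psi\|_{L^2}$. Our
assumptions give $\|[H,x^\mu\partial^\nu]\psi\|_{L^2}\le C\|\psi\|_n$ for
$|\mu|+|\nu|\le n$, and so, by Gronwall's lemma,
\begin{equation}\label{gron}
\|\psi(t)\|_n\le C_n\|\psi(t_0)\|_n
\end{equation}
on bounded time intervals. Schwartz data assigned at any instant have a unique
solution, which is a smooth function of $t$ with values in the Schwartz space.
The evolution extends to a unitary one on $L^2$.

Let $I$ be an open time interval containing $0$. Let ${\cal N}\subset
I\times\R^3$ be a locally finite set of space-time points (the ``vacuum
points''), none of them at $t=0$, and let ${\cal M}$ be its complement. A
{\it regular flow} is a smooth solution of eqs.\eqref{fluid} on ${\cal M}$,
with $\rho>0$ there, such that $\rho$ and $\rho\bv$ are bounded near each
point of ${\cal N}$, and $\int\rho(1+\bv^2)\,\dd^3x$ is bounded on compact
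subintervals of $I$. We call its initial values {\it admissible} if, at $t=0$,
\begin{equation}\label{adm}
|\bs|={\rm const}>0 ,\qquad m\rho u=\nb\cdot\bS ,\qquad
\partial_jP_k-\partial_kP_j=\frac{\bs\cdot(\partial_j\bs\wedge\partial_k\bs)}{\bs^2} .
\end{equation}
The last condition is the vorticity relation of Takabayasi and of Mermin and
Ho \cite{Tak,MH}; for uniform spin it says that $\bP$ is irrotational. All
three conditions are local, and none contains $\hbar$. Consider a regular flow
with admissible initial values, and {\it define} $\hbar\equiv2|\bs|$ at $t=0$.

\medskip
We first show that almost every trajectory can be traced back to $t=0$. The
method is the one devised for Bohmian trajectories in \cite{TT}. Take $t_1>0$
in $I$ with no vacuum point at that time; negative times are treated in the
same way. Let $\bm X(t,\bx)$ be the trajectory of $\bv$ with
$\bm X(t_1,\bx)=\bx$. We follow it backwards within ${\cal M}$, for as long as
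it exists and $t>0$, and we call this interval $(\tau(\bx),t_1]$. Where
defined, the map $\bx\mapsto\bm X(t,\bx)$ is injective, and by eq.\eqref{fa}
it preserves the mass. For every function $h\ge0$, therefore,
\begin{equation}\label{mass}
\int\!\dd^3x\,\rho(t_1,\bx)\int_{\tau(\bx)}^{t_1}\!h(t,\bm X(t,\bx))\,\dd t
\;\le\;\int_0^{t_1}\!\dd t\int\rho\,h\;\dd^3x .
\end{equation}
For $h=|\bv|$ the right-hand side is finite. So almost every trajectory has
finite length, and tends to a limit as $t\downarrow\tau$. If this limit lies
in ${\cal M}$, the trajectory can be continued through it, and then $\tau=0$.
Otherwise the limit is a vacuum point.

Fix one vacuum point, and let $r$ be the euclidean space-time distance from
it. Choose $h=(1+|\bv|)/r$ for small $r$, and $h=0$ elsewhere. The right-hand
side of \eqref{mass} is again finite, because $\rho$ and $\rho\bv$ are bounded
there and $1/r$ is locally integrable in four dimensions. But $|Y\ln r|\le h$
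near the point, so $\int h\,\dd t$ diverges on any trajectory that tends to it.
These trajectories thus form a null set. Since ${\cal N}$ is countable, we
conclude that {\it the points joined to $t=0$ by a trajectory are dense in
${\cal M}$.}

\medskip
Next we propagate the conditions \eqref{adm}. By eq.\eqref{fb}, $|\bs|$ is
constant along each trajectory. Eqs.\eqref{Vdot} and \eqref{udot} were derived
from the continuity and precession laws alone, so they are valid here.
Comparing eq.\eqref{udot} with eq.\eqref{fd}, we see that
$mu-\nb\cdot\bS/\rho$ is also constant along each trajectory. By density and
continuity, the first two conditions \eqref{adm} hold on all of ${\cal M}$.
We may then subtract eq.\eqref{Vdot} from eq.\eqref{fc} to obtain
eq.\eqref{wdot}, and retrace the algebra of Sect.~2 back to eq.\eqref{Pdot}.

For the third condition, introduce on ${\cal M}$ the one-form
\[
\alpha=\bP\cdot\dd\bx+(L-\bO\cdot\bs-\bP\cdot\bv)\,\dd t ,
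\qquad\mbox{so that}\quad \alpha(Y)=L-\bO\cdot\bs .
\]
Its Lie derivative along $Y$ is
\begin{equation}\label{liea}
\Lie\alpha=\dd L-s_a\,\dd\Omega_a .
\end{equation}
Indeed, the space components of this equation are eq.\eqref{Pdot}, and its
contraction with $Y$ holds because $\bO\cdot\dot\bs=0$.

Near any point choose a smooth unit spinor $\Phi_0$ with
$\Phi_0^\dagger\hs\Phi_0=\bs$. Along a trajectory, a spinor rotated with
angular velocity $\bO$ keeps the spin vector $\bs$, by eq.\eqref{fb}, and so
differs from $\Phi_0$ only by a phase. Hence
\begin{equation}\label{phi0}
i\hbar\,\dot\Phi_0=(\bO\cdot\hs-\lambda)\,\Phi_0
\end{equation}
for some smooth real $\lambda$. By eqs.\eqref{phi0} and \eqref{lemma}, the form
$\theta=-i\hbar\Phi_0^\dagger\dd\Phi_0$ satisfies
$\theta(Y)=\lambda-\bO\cdot\bs$ and $\Lie\theta=\dd\lambda-s_a\dd\Omega_a$. For
the difference $\eta=\alpha-\theta$ we obtain
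\begin{equation}\label{eta}
\eta(Y)=L-\lambda ,\qquad \Lie\eta=\dd(L-\lambda) .
\end{equation}
A change of the phase of $\Phi_0$ adds a closed form to $\theta$. The two-form
$W=\dd\eta$ is therefore defined on the whole of ${\cal M}$. Cartan's formula
and eq.\eqref{eta} give $W(Y,\cdot)=0$, and consequently $\Lie W=0$. This is
the Helmholtz vorticity theorem for our fluid.

Now let $\vartheta,\varphi$ be the polar angles of $\bs$ about an axis not
parallel to it, and take
$\Phi_0=(\cos\frac\vartheta2,\,e^{i\varphi}\sin\frac\vartheta2)$ in the
corresponding spin basis. Then
$\theta=\frac\hbar2(1-\cos\vartheta)\,\dd\varphi$, whence
\begin{equation}\label{berry}
\partial_j\theta_k-\partial_k\theta_j=\frac{\bs\cdot(\partial_j\bs\wedge\partial_k\bs)}{\bs^2} .
\end{equation}
The third condition \eqref{adm} thus says that the space components of $W$
vanish at $t=0$. The other components vanish there because $W(Y,\cdot)=0$.
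Since $W$ is carried by the flow, it vanishes on a dense set, and so everywhere
in ${\cal M}$.

\medskip
We can now construct the wave-function. Locally $\eta=\dd\chi$, and the unit
spinor $\Phi=e^{i\chi/\hbar}\Phi_0$ satisfies
\begin{equation}\label{lift}
\Phi^\dagger\hs\,\Phi=\bs ,\qquad -i\hbar\,\Phi^\dagger\dd\Phi=\alpha .
\end{equation}
Two local solutions of eqs.\eqref{lift} differ by a constant phase. A local
solution can therefore be continued along any path, and the outcome depends
only on the homotopy class of the path. But ${\cal M}$ is {\it simply
connected}, since a disc in four dimensions can be moved off a locally finite
set of points. Hence $\Phi$ is single-valued on ${\cal M}$. It is at this step
that the scalar theory, with its vortex lines, needs a quantization postulate.

Put $\psi=\sqrt\rho\,\Phi$. By eqs.\eqref{lift} and the second condition
\eqref{adm}, the fields \eqref{fields}, \eqref{vel} of $\psi$ are those of the
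given flow. The choice $\Phi_0=\Phi$ makes $\eta=0$, so that $\lambda=L$ by
eq.\eqref{eta}. Then eqs.\eqref{fa} and \eqref{phi0} are the pair
\eqref{transport}, and $\psi$ solves the Pauli equation on ${\cal M}$.

The vacuum points cannot act as sources. Cut off a test function within a
distance $\varepsilon$ of one of them. The cut-off has first and second
derivatives $O(\varepsilon^{-2})$ on a four-volume $O(\varepsilon^4)$, where
$\psi$ is bounded, so the error is $O(\varepsilon^2)$. Thus eq.\eqref{pauli}
holds on $I\times\R^3$ in the sense of distributions.

Finally, $\psi(t)$ is bounded in $L^2$ on compact intervals, and
$\psi(t)\to\psi(t_0)$ almost everywhere as $t\to t_0$. It is therefore weakly
continuous in $L^2$. The same bound allows us to test the equation against a
Schwartz solution $\gamma(t)$ multiplied by a cut-off in time, which shows that
$\langle\gamma(t)|\psi(t)\rangle$ is constant. So $\psi(t)$ is the unitary
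evolution of $\psi(0)$. The latter is fixed by the initial values of the flow,
through eqs.\eqref{lift}, up to a constant phase. We have proved:

\medskip
\noindent{\bf (B)} \ {\it Every regular flow with admissible initial values is
the flow of a square-integrable solution of the Pauli equation, in which
\[
\hbar=2|\bs| .
\]
This solution is unique up to a constant phase. Two regular flows with the same
admissible initial values coincide wherever both are defined.}

\sect{4. \ Nodes: Existence of the flow at all times}

We still have to show that regular flows are not exceptional. The reason is
that $\psi=0$ imposes four real conditions on a spinor, against two on a
scalar. One thus expects isolated events in space-time instead of vortex
lines. Let us prove it.

Let $Z_n$ be the closed space-time ball of radius $n$ about the origin. Regard
a solution $\psi$ as a map $\R^4\to\C^2\simeq\R^4$. Call ${\cal G}_n$ the set
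of Schwartz initial data for which every zero of $\psi$ in $Z_n$ has $t\neq0$
and a non-vanishing jacobian. By eq.\eqref{gron} and the equation itself,
$\psi$ depends continuously on its initial data in the $C^1(Z_n)$ norm. Hence
${\cal G}_n$ is open.

It is also dense. At any event there are two Schwartz solutions whose values
form a basis of $\C^2$, since data may be assigned at the time of that event.
By compactness, finitely many solutions $\gamma_1,\dots,\gamma_p$ span $\C^2$
at every point of a neighbourhood of $Z_n$. On that neighbourhood the map
\[
(t,\bx;\,c_1,\dots,c_p)\longmapsto\psi(t,\bx)+\sum_j c_j\gamma_j(t,\bx) ,
\qquad c_j\in\C ,
\]
is a submersion, and so is its restriction to $t=0$. The transversality theorem
\cite{GP} states that, if $0$ is a regular value of a smooth family of maps, it
is a regular value of almost every member of the family. So, for almost all
$c_j$, and in particular for arbitrarily small ones, the perturbed solution has
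only non-degenerate zeros in $Z_n$. None of them lies at $t=0$, because a map
$\R^3\to\R^4$ has no regular zeros.

By Baire's theorem, ${\cal G}=\bigcap_n{\cal G}_n$ is a dense $G_\delta$ subset
of the Schwartz space. For data in ${\cal G}$ the zeros of $\psi$ are isolated
and form a closed set, which is therefore locally finite. The fields $\rho$ and
$\rho\bv$ are smooth everywhere, and eqs.\eqref{koenig} and \eqref{gron} bound
the mass and the kinetic energy. The conditions \eqref{adm} follow from
eqs.\eqref{fields}, \eqref{vel} and \eqref{berry}. Together with (A) and (B)
this gives:

\medskip
\noindent{\bf (C)} \ {\it For a dense $G_\delta$ set of Schwartz spinors, the
system \eqref{fluid} with the corresponding initial values has one and only one
regular flow for $-\infty<t<\infty$. It is the flow of the Pauli solution.}
\medskip

The remaining states may have nodal lines or surfaces. We reach them by a
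limit, with the polar factorization that Antonelli and Marcati \cite{AM}
used for the scalar fluid. Let $\|\psi(0)\|_1<\infty$, which means
finite kinetic energy and finite spread. Put $\Phi=\psi/|\psi|$ where
$\psi\neq0$, and $\Phi=0$ elsewhere. In agreement with eqs.\eqref{fields} and
\eqref{comp}, define the square-integrable fields
\begin{equation}\label{polar}
\begin{gathered}
\sqrt\rho=|\psi| ,\qquad
\frac{\bS}{\sqrt\rho}=\Phi^\dagger\hs\,\psi ,\qquad
\frac{\partial_k\bS}{\sqrt\rho}=2\,{\rm Re}\,\Phi^\dagger\hs\,\partial_k\psi ,\\
\sqrt\rho\,\bv=\frac1m\,{\rm Re}\,\Phi^\dagger\sg D\psi ,\qquad
\sqrt\rho\,u=-\frac1m\,{\rm Im}\,\Phi^\dagger D\psi .
\end{gathered}
\end{equation}
Write eqs.\eqref{fluid} as balance laws for $\rho$, $\bS$, $\rho\bv$ and
$\rho u$. Read each product $S_a\partial_kg$, with $g=v_b$ or $g=u$, as
$\partial_k(S_ag)-g\,\partial_kS_a$. Every term is then a product of two of the
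fields \eqref{polar}, either multiplied by an external field or differentiated
at most twice. The equations thereby make sense for distributions, and we call
this their weak form.

For data in ${\cal G}$ the fields \eqref{polar} are locally bounded. The
cut-off used in Sect.~3 then shows that the weak form holds across the isolated
nodes. For general data, choose $\psi_j(0)\in{\cal G}$ converging to $\psi(0)$
in the norm $\|\cdot\|_1$. By eq.\eqref{gron}, $\psi_j\to\psi$ in that norm,
uniformly on bounded time intervals. Along a subsequence, $\Phi_j\to\Phi$
almost everywhere on the set $\psi\ne0$. On the set $\psi=0$ one has
$\nb\psi=0$ almost everywhere, as for any Sobolev function \cite{LL}. For any
constant matrix $\Gamma$ we have
\[
\Phi_j^\dagger\Gamma\partial_k\psi_j-\Phi^\dagger\Gamma\partial_k\psi
=\Phi_j^\dagger\Gamma\,\partial_k(\psi_j-\psi)+(\Phi_j-\Phi)^\dagger\Gamma\,\partial_k\psi .
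\]
Both terms tend to zero in $L^2$, locally in space-time: the first because
$|\Phi_j|\le1$, the second by dominated convergence. The same holds without the
derivatives. So all the fields \eqref{polar} converge locally in $L^2$, their
products converge locally in $L^1$, and the weak form passes to the limit. The
densities $\rho,\bS,\rho\bv,\rho u$ are bilinear in $\psi$ and $D\psi$. They
are thus continuous in time with values in $L^1$, and they take on their
initial values. Therefore:

\medskip
\noindent{\bf (D)} \ {\it Every solution of the Pauli equation with
$\|\psi(0)\|_1<\infty$ defines a weak solution of the system \eqref{fluid} in
the whole of space-time, whatever its nodal set.}
\medskip

Some limits of these results should be kept in mind. They concern one particle
in given smooth fields. Uniqueness has been proved among regular flows, and is
not claimed among weak solutions. States with exactly uniform spin and a vortex
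line fall under (D) but not under (B), and for them Wallstrom's objection
stands, although by (C) an arbitrarily small change of the initial spinor
removes it. Also, $u$ is an internal variable, which contributes to the kinetic
energy but does not displace the fluid elements.

Within these limits, the proposal of \cite{source} holds as an exact statement
about the dynamics. A charged fluid whose only internal force is the gyroscopic
stress \eqref{stress}, once prepared according to \eqref{adm}, evolves by the
Pauli equation, and the constant $\hbar$ in that equation is twice the spin
carried by its elements.

\end{document}
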